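# Non-Adjacent Alternating Timed Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one-clock alternating timed automata on infinite words in which, between two resets, no constant serves both as an upper and as a lower bound. These automata can express MITL extended with arbitrary least and greatest fixpoints. The main result is that such an automaton, whatever its parity condition, accepts an ultimately periodic word if it accepts any word. We also determine the acceptance conditions for which emptiness is decidable. The problem is in EXPSPACE for Büchi conditions and for all weak conditions, and it is undecidable for co-Büchi conditions. Hence MITL with fixpoints has a finite model property, its alternation-free fragment is no harder than MITL, and the whole logic is undecidable.

## 1. Introduction

Timed automata [2] have a decidable emptiness problem, but they cannot be complemented. Alternation restores complementation, and with one clock emptiness stays decidable over finite words [15, 18]. Over infinite words little of this survives. Parys and Walukiewicz [19] proved that emptiness is decidable for weak conditions of index $(0,1)$. They also proved that it is undecidable once an automaton can require something to happen infinitely often, even if it has no equality tests. They asked which restrictions on the structure of automata give larger decidable classes.

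Logic suggests that such classes exist. MITL [3] is closed under negation, expresses recurrence, and is decidable. It escapes the lower bound of [19] for a reason identified by Krishna, Madnani, Mazo and Pandya [12]. A thread that tests $x\le 1$ at one event and $x>1$ at the next locates the instant $x=1$ among the events, much as an equality test does. They call a formula *non-adjacent* if it cannot do this, and they prove that non-adjacent TPTL with one variable is decidable.

In that logic, as in MITL, no recursion passes through a reset of the clock. Over untimed words a restriction of this kind is unnecessary. One can go from LTL to the $\mu$-calculus, that is, from very weak automata to arbitrary parity automata, and keep both decidability and ultimately periodic models. We determine how much of this holds in real time, by studying non-adjacent automata with unrestricted resets and acceptance conditions.

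Ultimately periodic models survive in full. Our main result (Theorem 3.1) says that every non-empty non-adjacent automaton accepts a lasso. In particular, it accepts a word with a bounded number of events per time unit. This is false for general one-clock automata: those of [19] simulate counter machines, and can force the counters to grow. The theorem also does not come from a translation into nondeterministic timed automata, since no such translation exists (Remark 6.3).

Decidability survives exactly up to the Büchi condition (Theorems 4.1 and 6.1).

| condition | arbitrary constraints [19] | non-adjacent constraints |
|---|---|---|
| weak $(0,1)$ | decidable, not primitive recursive | in EXPSPACE |
| weak $(1,2)$ and above; Büchi | undecidable | in EXPSPACE |
| co-Büchi and above | undecidable | non-emptiness is $\Sigma^0_1$-complete |

Weak non-adjacent automata are thus a class that is closed under Boolean operations, allows "infinitely often" properties and arbitrary resets, and has an elementary inclusion problem. The undecidability result needs nothing more than the operator "within one time unit" and one alternation of fixpoints.

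The main theorem rests on a fact about ordinals. After some preparation, every state of the automaton prefers either small or large clock values. The signatures of the acceptance game are then ordinal-valued monotone functions of the clock, some increasing and some decreasing. By well-foundedness, the places where functions of the two sorts change can interleave only boundedly often. This lets us round all clock values to boundedly many, and then close a loop.

Several ingredients come from earlier work. Non-adjacency is from [12], and signatures are from [20, 5]. Section 3.1 uses a claim-and-challenge construction of the kind known from pushdown games [21]. Section 4 combines the breakpoint construction [16] with the idea of keeping only the worst clock value for each state, which was used for very weak automata in [11]. In Section 6 we detect infinitely many insertions through a monotone subsequence. This idea comes from the undecidability proofs for one-clock Büchi automata [1, 15], which also use punctual constraints. Like [19], we work in the pointwise semantics.

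After the preliminaries, Section 3 proves the main theorem and Section 4 treats Büchi conditions. Section 5 introduces MITL with fixpoints and compares it with other logics. Section 6 gives the undecidability result.

## 2. Preliminaries

A *timed word* over a finite alphabet $\Sigma$ is an infinite sequence of *events* $w=(a_1,t_1)(a_2,t_2)\dots$, where $0<t_1<t_2<\dots$ and the sequence of times is unbounded. We put $t_0=0$.

An *automaton* is a tuple $\mathcal A=\langle Q,\Sigma,\iota,\delta,\Omega\rangle$. Here $\iota$ is a positive Boolean formula over the states $Q$, and $\Omega:Q\to\mathbb N$ assigns priorities. Every $\delta(q,a)$ is a positive Boolean formula, possibly $\top$ or $\bot$, over atoms of three sorts:

- *moves* $(q',\mathtt{nop})$ and $(q',\mathtt{reset})$;
- *upper constraints* $x<c$ and $x\le c$;
- *lower constraints* $x>c$ and $x\ge c$.

The constants $c$ are positive integers written in binary. This is the model of [19], except that constraints are placed inside the formulas. In this form one can see from which side each constant is used.

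The *acceptance game* on $w$ is played by Eve and Adam. A position $(j,q,t)$ means that $j$ events have been read, the state is $q$, and the clock was last reset at time $t$. First Eve chooses a set of states satisfying $\iota$, Adam picks a state $q$ from it, and the play starts in $(0,q,0)$.

From $(j,q,t)$, Eve chooses a set of atoms that satisfies $\delta(q,a_{j+1})$ and whose constraints hold for $x=t_{j+1}-t$. Adam picks a move from this set. The move $(q',\mathtt{nop})$ leads to $(j+1,q',t)$, and $(q',\mathtt{reset})$ leads to $(j+1,q',t_{j+1})$. A player who cannot choose loses.

Under the *parity condition*, Eve wins an infinite play if the least priority seen infinitely often is even. The *Büchi* and *co-Büchi* conditions are the cases of priorities $\{0,1\}$ and $\{1,2\}$. Under a *weak* condition, she wins if the least priority seen at all is even. The language $L(\mathcal A)$ consists of the words on which Eve has a winning strategy. In parity games the winner has a positional winning strategy [5, 22].

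**Definition 2.1.** An *entry state* is a state that occurs in $\iota$ or in a reset move. Its *part* is the set of states reachable from it by $\mathtt{nop}$ moves.

- An automaton is *non-adjacent* if, in the transitions of each part, no constant occurs both in an upper and in a lower constraint.
- An automaton is *one-sided* if its states are divided into *upper* and *lower* states, transitions of a state contain only constraints of its side, and $\mathtt{nop}$ moves preserve the side.

One-sided automata are non-adjacent. Both classes are closed under union and intersection, by combining the initial formulas. They are closed under complement, by dualizing the formulas and adding $1$ to the priorities. A weak condition can be turned into a Büchi condition by recording in the state the least priority seen so far, and this preserves non-adjacency.

Non-adjacency is also what one gets from imprecise clocks. Take any automaton and a rational $0<\varepsilon<1/2$. Add $\varepsilon$ to the constants of upper constraints, subtract it from those of lower constraints, and rescale time. The result is non-adjacent.

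**Definition 2.2.** Let $d\ge1$. The *$d$-type* of the $j$-th event consists of the letter $a_j$ and the list of the pairs $(\lfloor t_j-t_{j-k}\rfloor,\lceil t_j-t_{j-k}\rceil)$, for those $k=1,\dots,j$ with $t_j-t_{j-k}\le d$. A timed word is a *$d$-lasso* if its sequence of $d$-types is ultimately periodic.

A lasso has a bounded number of events per time unit. If the constants of $\mathcal A$ are at most $d$, then its acceptance game on a $d$-lasso reduces to a finite parity game. Indeed, it is enough to know the state, the place in the prefix or the period, and either how many events ago the clock was reset or that its value exceeds $d$.

## 3. Periodic models for non-adjacent automata

**Theorem 3.1.** *Let $\mathcal A$ be a non-adjacent automaton with an arbitrary parity condition, and let $d\ge1$ bound its constants. If $\mathcal A$ accepts some timed word then it accepts a $d$-lasso. Non-emptiness of non-adjacent automata is recursively enumerable.*

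We first reduce to one-sided automata. We then take an accepted word and study the signatures of its acceptance game at integer cuts. The key step is Lemma 3.4, which rounds the clock values at suitable cuts to boundedly many. Finally we repeat forever the piece of the word between two such cuts.

### 3.1. Making the automaton one-sided

**Lemma 3.2.** *From a non-adjacent automaton $\mathcal A$ over $\Sigma$ one can construct a one-sided automaton $\mathcal B$ over $\Sigma\cup\{\#\}$ such that $L(\mathcal A)$ is obtained from $L(\mathcal B)$ by erasing all $\#$-events. The constants of $\mathcal B$ are those of $\mathcal A$ together with $1$. If $\mathcal A$ has a Büchi condition then so does $\mathcal B$. The size grows by a factor at most exponential in the number of states of $\mathcal A$ plus the total length of its distinct constants.*

*Proof.* The automaton $\mathcal B$ is the intersection of two automata.

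The first checks that the $\#$-events, called *ticks*, come exactly at times $T,T+1,T+2,\dots$ for some $T<1$, and that there are infinitely many other events. An initial thread requires $x<1$ up to and including the first tick. At every tick two threads are started with a reset. One requires $x\le1$ up to and including the next tick, and the other requires $x\ge1$ at the next tick. This is a one-sided Büchi automaton. Ticks can be added to any timed word over $\Sigma$, because its events exclude only countably many values of $T$.

The second automaton simulates $\mathcal A$. A *round* is a piece of a play that begins at the start of the play or at a reset, and lasts until the next reset. Consider a round that begins in an entry state $q$, and let $c_1<\dots<c_m$ be the constants in the part of $q$. Put $c_0=0$ and $c_{m+1}=\infty$.

The *age* of a $\Sigma$-event is the number of ticks since the beginning of the round. At an event of age $k$ the clock lies in $(k-1,k+1)$. Let *stage $i$* consist of the events whose age is in $[c_i,c_{i+1})$. During stage $i$ the clock is above $c_j$ for $j<i$, and below $c_j$ for $j>i$. So only constraints with the constant $c_i$ need the clock. By non-adjacency they are all on the same side.

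At the beginning of the round, Eve announces sets $S_1,\dots,S_m$ of pairs (state, priority). We put $S_0=\{(q,\Omega(q))\}$. She claims that if the round lasts until stage $i$ begins, then the current state and the least priority seen in the round form a pair in $S_i$. Adam picks an index $i$ and a pair $(q',p)\in S_i$. These choices are written into the formula that replaces $(q,\mathtt{reset})$, or that replaces $q$ in $\iota$.

After the reset, $\mathcal B$ counts ticks, in states of priority $p$, until stage $i$ begins. It then simulates $\mathcal A$ from $q'$, using the priorities of $\mathcal A$ and updating $p$. On a tick it only updates the age. Constraints with constants other than $c_i$ are replaced by their truth values. A reset begins a new round. If stage $i+1$ begins first, the play stops, and Eve wins iff the current pair is in $S_{i+1}$.

A state needs to store only $q$, $i$, the current pair, $S_{i+1}$, and the age up to $c_m$. It is upper or lower according to the side on which $c_i$ is used. This gives one-sidedness and the bound on the size.

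Suppose Eve has a positional winning strategy for $\mathcal A$. In $\mathcal B$ she announces the sets of pairs that can really occur under this strategy, and follows the strategy during the simulation. Every check against $S_{i+1}$ then succeeds. Any other play of $\mathcal B$ becomes a play of $\mathcal A$ consistent with her strategy, if in each round we fill in a piece of play that produces the pair chosen by Adam.

Conversely, suppose she has a positional winning strategy for $\mathcal B$. In stage $i$ of a round of $\mathcal A$, she plays as if Adam had chosen $i$ and the actual current pair. This pair is in $S_i$, by the check that ends the previous stage. A resulting play of $\mathcal A$ corresponds to the play of $\mathcal B$ in which Adam always chooses the last stage that the round reaches.

In both directions, corresponding finite rounds have the same least priority. An infinite last round has the same priorities occurring infinitely often in both plays. So corresponding plays have the same winner. ∎

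Erasing the ticks from a $d$-lasso in $L(\mathcal B)$ gives a $d$-lasso. It is therefore enough to prove Theorem 3.1 for one-sided automata. For the rest of the section we fix a one-sided automaton $\mathcal B$ with constants at most $d$, and a word $w$ that it accepts.

### 3.2. Signatures at cuts

A *signature* is a tuple of ordinals with one component for each odd priority. Signatures are well-ordered lexicographically, smaller priorities being more significant. We write $r\le_p r'$ and $r<_p r'$ for the comparison restricted to the components of priorities at most $p$. We add a greatest element $\infty$, for which $\infty\le_p r$ is false, and we call the other signatures *finite*.

We use the following standard fact [20, 5, 22]. In any parity game, the positions won by Eve can be given finite signatures $\sigma(u)$ with this property:

> (P) From a position $u$ with a finite signature and priority $p$, Eve can play so that every possible next position $u'$ satisfies $\sigma(u')\le_p\sigma(u)$, and $\sigma(u')<_p\sigma(u)$ if $p$ is odd.

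Two consequences are immediate. First, if such a piece of play leads from $u$ to $u'$, and $p$ is the least priority in it before $u'$, then the same inequality holds between $\sigma(u')$ and $\sigma(u)$. Second, if $r_{m+1}\le_{p_m}r_m$ for all $m$, strictly whenever $p_m$ is odd, then $\liminf p_m$ is even.

We consider the acceptance game on $w$ with positions $(j,q,t)$ for *all* real $t$. For given $j$ and $q$, say that $t'$ is *as good as* $t$ if the following holds. Every constraint on the side of $q$, with a constant at most $d$, that is satisfied by $t_i-t$ for some $i>j$ is also satisfied by $t_i-t'$. For an upper state, later reset times are as good as earlier ones. For a lower state it is the other way round.

**Lemma 3.3.** *There is an assignment $\sigma$ with property (P) that is finite on all positions won by Eve, and such that $\sigma(j,q,t')\le\sigma(j,q,t)$ whenever $t'$ is as good as $t$.*

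*Proof.* Take $\sigma_0$ from the fact above, with value $\infty$ on the positions lost by Eve. Let $\sigma(j,q,t')$ be the minimum of $\sigma_0(j,q,t)$ over all $t$ such that $t'$ is as good as $t$. Monotonicity follows from transitivity.

For (P), let $t$ attain the minimum. Eve chooses the set of atoms that she would choose in $(j,q,t)$. Its constraints hold for $t'$ too. A reset leads to the same position in both cases. A $\mathtt{nop}$ move keeps the side, so $t'$ remains as good as $t$. In either case, $\sigma$ of the new position is at most $\sigma_0$ of the corresponding successor of $(j,q,t)$. ∎

Choose $\tau\in(0,1)$ such that no event occurs at a time in $\tau+\mathbb Z$. A time $\tau+n+\theta$, with $n\in\mathbb Z$ and $\theta\in(0,1)$, has *row* $n$ and *offset* $\theta$. The time $\tau+n$ is *cut* $n$. We consider only cuts $n\ge d$.

A position at cut $n$ is one in which exactly the events before the cut have been read, and the last reset is before the cut. Its *kind* is $\kappa=(q,i)$, where $q$ is the state and the last reset is in row $n-i$. We let $1\le i\le d+1$, with $d+1$ standing also for all earlier rows. Positions with $i=d+1$ are *old*: their clock is already above $d$. There are finitely many kinds, and a kind is upper or lower according to its state.

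The offsets of the events in rows $n,\dots,n+d-1$ divide $(0,1)$ into finitely many *points* and open *gaps*. We call these the *slots* of cut $n$, and order them from left to right.

Consider a reset in row $n-i$ with offset $\theta$, and a later event in row $m\ge n$. The truth of a constraint with constant $c$ at this event can depend on $\theta$ only if $m=n-i+c$, so $m\le n+d-1$. In that case it depends only on the slot of $\theta$. By Lemma 3.3, the signature of a position at cut $n$ therefore depends only on its kind $\kappa$ and on the slot $s$ of its last reset. We denote it by $\sigma_n(\kappa,s)$.

As a function of $s$, this signature is non-increasing for upper kinds and non-decreasing for lower kinds. For old kinds it is constant.

### 3.3. Rounding

Moving a reset to another slot may increase the signature. The next lemma shows that, at suitable cuts, we can move all resets to boundedly many slots without passing any signature that has occurred at an earlier one of these cuts.

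**Lemma 3.4.** *There are a number $K$, cuts $n_1<n_2<\dots$, and for every $k$ a monotone map $g_k$ from the slots of cut $n_k$ to themselves, with the following properties. Consecutive cuts are at least $d$ apart and have an event between them. For all $k$, $\kappa$ and $s$:*

*(a) $g_k$ takes at most $K$ values;*

*(b) if $g_k(s)$ is a point then $s=g_k(s)$;*

*(c) if $\sigma_{n_k}(\kappa,s)$ is finite then so is $\sigma_{n_k}(\kappa,g_k(s))$;*

*(d) if $r$ is a finite value of $\sigma_{n_h}$ for some $h<k$, and $p$ is a priority, then $\sigma_{n_k}(\kappa,s)\le_p r$ implies $\sigma_{n_k}(\kappa,g_k(s))\le_p r$; the same holds for $<_p$.*

*Proof.* A *test* is a pair $(\kappa,J)$, where $\kappa$ is a kind and $J$ is one of the following sets:

- the set of all finite signatures;
- $\{r':r'\le_p r\}$ or $\{r':r'<_p r\}$, where $p$ is a priority and $r$ is a finite value of some $\sigma_n$.

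There are countably many tests. Every $J$ is an initial segment of a well-order, so the sets $J$ are well-ordered by inclusion. A test is upper or lower according to its kind.

A slot $s$ of cut $n$ *passes* the test $(\kappa,J)$ if $\sigma_n(\kappa,s)\in J$. For a lower test the passing slots lie to the left of the failing ones. For an upper test they lie to the right. The *threshold* $h_n(\kappa,J)$ is the number of slots in the left group. If $J\subseteq J'$ then, for every $n$,
$$
h_n(\kappa,J)\le h_n(\kappa,J')\ \text{ for lower }\kappa,\qquad
h_n(\kappa,J)\ge h_n(\kappa,J')\ \text{ for upper }\kappa. \tag{1}
$$

*A limit order.* There are countably many pairs of tests. By diagonalization, there is an infinite set $N$ of cuts such that, for any two tests $T$ and $T'$, the comparison of $h_n(T)$ with $h_n(T')$ has the same outcome for almost all $n\in N$. This defines a total preorder $\preceq$ on tests, with strict part $\prec$.

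By (1), and since there are finitely many kinds, there is no infinite $\prec$-decreasing sequence of lower tests. For the same reason there is no infinite $\prec$-increasing sequence of upper tests.

*Alternation is bounded.* Call a chain $T_1\prec T_2\prec\dots$ *alternating* if upper and lower tests alternate in it. We claim that the lengths of such chains are bounded by some number $M$.

Let $L_1$ be a $\preceq$-least lower test. Given $L_i$, let $L_{i+1}$ be a $\preceq$-least lower test such that $L_i\prec U\prec L_{i+1}$ for some upper test $U$, provided there is one. If this process never stopped, the tests $U$ would form an infinite increasing sequence. So it stops at some $L_m$.

By induction on $i$, if an alternating chain has an $i$-th lower test, then $L_i$ is defined and is $\preceq$ this test. So the chain has at most $m$ lower tests, and we can take $M=2m+1$. If there are no lower tests at all, take $M=1$.

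*Choice of the cuts.* Suppose $n_1,\dots,n_{k-1}$ have been chosen. Conditions (c) and (d) for $k$ concern a finite set $\mathcal T_k$ of tests. They say that $g_k(s)$ passes every test from $\mathcal T_k$ that $s$ passes. Choose $n_k\in N$ far enough from $n_{k-1}$, and so large that the thresholds of the tests in $\mathcal T_k$ at cut $n_k$ compare as $\preceq$ prescribes.

*Zones.* An interval of slots is *pure* if the tests from $\mathcal T_k$ that separate two of its slots are all upper or all lower. Going from left to right, divide the slots of cut $n_k$ greedily into maximal pure intervals, called *zones*.

Every zone but the last stops being pure when the next slot is added. So there are both an upper and a lower test whose thresholds lie inside the zone or at its right end. Taking one of the two from each such zone gives an alternating chain. Hence there are at most $M+1$ zones.

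Consider a zone whose slots are separated by no lower test from $\mathcal T_k$. Within it we may move any slot to the right: this preserves the upper tests, and the lower tests do not notice it. If the last slot of the zone is a gap, let $g_k$ send the whole zone to that gap. If it is a point, let $g_k$ fix this point and send the rest of the zone to the gap just before it. In the remaining zones no upper test separates two slots, and we proceed symmetrically, moving to the left.

The map $g_k$ is monotone and satisfies (b), (c) and (d). It satisfies (a) with $K=2(M+1)$. ∎

### 3.4. Closing the loop

List the values of $g_k$ as $s^k_1<s^k_2<\dots$. By (a), for infinitely many $k$ these lists have the same length and the same pattern of points and gaps.

For each such $k$, consider the finite tuple of all signatures $\sigma_{n_k}(\kappa,s^k_a)$, indexed by $\kappa$ and $a$. Tuples of a fixed length over a well-order are well-quasi-ordered componentwise. So among these indices there are $k<l$ with
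$$
\sigma_{n_k}(\kappa,s^k_a)\le\sigma_{n_l}(\kappa,s^l_a)\qquad\text{for all }\kappa,a. \tag{2}
$$

Let $u$ be the part of $w$ before cut $n_k$, and let $v$ be the part between cuts $n_k$ and $n_l$. We define two maps into the slots of cut $n_k$.

- If $\theta$ is the offset of an event in the last $d$ rows of $u$, and lies in slot $s$ of cut $n_k$, put $\gamma_0(\theta)=g_k(s)$.
- If $\theta$ is the offset of an event in the last $d$ rows of $v$, and lies in a slot $s$ of cut $n_l$ with $g_l(s)=s^l_a$, put $\gamma(\theta)=s^k_a$.

Both maps are monotone. By (b), and since the two lists have the same pattern, each of them sends at most one offset to any given point.

**The word.** Let $w'=u\,v_1v_2\dots$, where $v_m$ is a copy of $v$ that occupies the next $n_l-n_k$ rows. The offsets of $v_m$ are those of $v$ transformed by an increasing bijection $\pi_m$ of $(0,1)$. We choose these bijections one after another so that
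$$
\pi_1^{-1}(\theta)\in\gamma_0(\theta),\qquad \pi_{m+1}^{-1}(\pi_m(\theta))\in\gamma(\theta) \tag{3}
$$
for all $\theta$ in the respective domains. This is possible. We can pick strictly increasing reals in the prescribed slots, and any finite increasing partial map extends to an increasing bijection of $(0,1)$.

The word $w'$ is a $d$-lasso. Indeed, for two events at distance at most $d$, the integer bounds on their distance are determined by their rows and by the order of their offsets. Inside a copy this order is the same as in $v$. Between consecutive copies it is given by $\gamma$.

**The strategy.** On $u$, Eve starts with a winning initial choice and plays according to (P).

When the play enters a copy $v_m$, let $\kappa$ be the kind of the position and let $\theta'$ be the offset of the last reset. Eve imagines the position of $w$ at cut $n_k$ with kind $\kappa$ and offset $\pi_m^{-1}(\theta')$. Let $r_m$ be the signature of this position. As long as the play stays in $v_m$, all constraints have the same truth values as in the imagined play on $v$. So if $r_m$ is finite, Eve can play through $v_m$ according to (P).

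The signature $r_1$ is finite by (3) and (c). Suppose that $r_m$ is finite, and let $p_m$ be the least priority of the positions from which the events of $v_m$ are read. The imagined play reaches cut $n_l$ in a position with some kind $\kappa'$ and some slot $s$, and
$$
\sigma_{n_l}(\kappa',s)\le_{p_m} r_m,\qquad\text{strictly if $p_m$ is odd.}
$$
Now $r_m$ is a finite value of $\sigma_{n_k}$, and $k<l$. So by (d) the same inequality holds with $s$ replaced by $g_l(s)=s^l_a$.

The word $v$ has at least $d$ rows. So either the position reached is old, or its last reset occurred at an event in the last $d$ rows of $v$. In the first case the slot does not matter, and in the second case (3) applies. In both cases $r_{m+1}=\sigma_{n_k}(\kappa',s^k_a)$. By (2) we get
$$
r_{m+1}\le_{p_m}r_m,\qquad\text{strictly if $p_m$ is odd.}
$$

Hence Eve is never blocked, and in every infinite play $\liminf p_m$ is even. This is the least priority seen infinitely often, so $\mathcal B$ accepts $w'$.

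Finally, the $d$-types of $w'$ are determined by finite data: the letters and rows of $u$ and $v$, the order of their offsets (including that of time $0$), and the maps $\gamma_0$ and $\gamma$. Any data of this form yield a lasso by (3). We can enumerate all such data and solve the finite parity game for each. So non-emptiness is recursively enumerable, and Theorem 3.1 is proved. ∎

## 4. Decidability for Büchi conditions

The number $K$ of Lemma 3.4 comes from a well-foundedness argument, and Section 6 will show that the size of a lasso has no computable bound. With a Büchi condition we can do without signatures.

**Theorem 4.1.** *Emptiness of non-adjacent automata with a Büchi condition, or with a weak condition of any index, is decidable in EXPSPACE. The same holds for inclusion between weak non-adjacent automata.*

**Lemma 4.2.** *A one-sided Büchi automaton with $n$ states is equivalent to a nondeterministic timed Büchi automaton with $2n$ clocks.*

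*Proof.* A *token* is a state together with the time of its last reset. Of two tokens with the same upper state, the one reset earlier is *worse*. For a lower state, the one reset later is worse. The *core* of a finite set of tokens keeps the worst token for each state. Call a token *accepting* if its state has priority $0$.

The new automaton maintains two cores, $S$ and $O$. Initially $O$ is empty, and $S$ consists of tokens $(q,0)$ whose states satisfy $\iota$. On reading a letter, it chooses a set of atoms satisfying the transition formula for each token of $S$, and separately for each token of $O$. It checks the constraints in these sets and collects the successor tokens.

The new $S$ is the core of all successors. If $O$ was non-empty, the new $O$ is the core of the non-accepting successors of $O$. Otherwise it consists of the non-accepting tokens of the new $S$. A run is accepting if $O$ is empty infinitely often.

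There are at most $2n$ tokens at any time. The finite control records which clock stores which token, and in which order the clocks were reset. This suffices to compute the cores.

Suppose Eve has a positional winning strategy, and let the automaton make its choices according to it. All tokens in $S$ and $O$ are then positions reachable under the strategy. If from some point on $O$ were never empty, König's lemma would give a play that is consistent with the strategy and is eventually never accepting. So the run is accepting.

Conversely, take an accepting run. Eve keeps track of a token in $S$ that has the same state as the actual token and is equal to it or worse. After each moment when $O$ is empty, she also keeps track of such a token in $O$, until the play visits an accepting state. She imitates the choice made for her token in $O$ if she has one, and otherwise the choice for her token in $S$.

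One-sidedness makes these choices legal and preserves the invariant. Since $O$ becomes empty again, the play must visit an accepting state in the meantime. So Eve wins. ∎

*Proof of Theorem 4.1.* Convert a weak condition to a Büchi condition, and apply Lemmas 3.2 and 4.2. The resulting timed automaton has exponentially many clocks, and its control states have descriptions of exponential length. Its region graph can be searched on the fly [2] in exponential space. Inclusion reduces to emptiness because weak non-adjacent automata are closed under Boolean operations. ∎

## 5. MITL with fixpoints

The formulas of the logic $\mu$MITL are given by
$$
p\mid\neg p\mid Z\mid\varphi\wedge\psi\mid\varphi\vee\psi\mid X\varphi\mid\varphi\,\mathbb U_I\,\psi\mid\varphi\,\widetilde{\mathbb U}_I\,\psi\mid\mu Z.\varphi\mid\nu Z.\varphi .
$$
Here $p$ is a proposition, and $I$ is a non-singular interval with endpoints in $\mathbb N\cup\{\infty\}$, written in binary. We assume that every variable is separated from its binder by a temporal operator.

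Letters are sets of propositions, and a formula denotes a set of events. The formula $X\varphi$ holds if $\varphi$ holds at the next event. The formula $\varphi\,\mathbb U_I\,\psi$ holds at event $i$ if there is $j>i$ such that $t_j-t_i\in I$, $\psi$ holds at $j$, and $\varphi$ holds at all events strictly in between. The operator $\widetilde{\mathbb U}_I$ is the dual of $\mathbb U_I$. Fixpoints have their usual meaning. A word is a model of a closed formula if the formula holds at its first event. We write $F_I\psi$ for $\top\,\mathbb U_I\,\psi$, and $G_I\psi$ for $\bot\,\widetilde{\mathbb U}_I\,\psi$. Closed formulas are closed under negation, by dualization.

When $I$ is unbounded, we count $\mathbb U_I$ as a least fixpoint and $\widetilde{\mathbb U}_I$ as a greatest fixpoint. A *$\nu\mu$-formula* is one in which no $\mu$-variable occurs free in a greatest fixpoint subformula. The *$\mu\nu$-formulas* are defined dually. A formula is *alternation-free* if it belongs to both classes. For example, all MITL formulas are alternation-free, and so is
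$$
G\big(\neg\mathit{req}\vee\mu Z.\,(\mathit{ack}\vee F_{(1,2)}(\mathit{relay}\wedge Z))\big).
$$
It says that from every request an acknowledgement can be reached through a chain of relays, with each hop taking between one and two time units.

**Theorem 5.1.**

1. *Every satisfiable $\mu$MITL formula has a model that is a $d$-lasso, for any $d\ge1$ bounding its constants.*
2. *Satisfiability is EXPSPACE-complete for $\nu\mu$-formulas and for alternation-free formulas.*
3. *Satisfiability is $\Sigma^0_1$-complete for $\mu\nu$-formulas and for the whole logic.*

*Proof.* We translate formulas into non-adjacent automata. For a subformula $\psi$ and a letter $a$, we obtain a positive Boolean formula $\langle\psi\rangle_a$ as follows. Evaluate the literals on $a$, unfold the fixpoints and variables, and replace each temporal subformula $\chi$ that is reached by $([\chi],\mathtt{reset})$. The transitions are
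$$
\begin{aligned}
\delta([X\psi],a)&=\langle\psi\rangle_a,\\
\delta([\varphi\,\mathbb U_I\,\psi],a)&=(x\in I\wedge\langle\psi\rangle_a)\vee\big(x\in I^{\downarrow}\wedge\langle\varphi\rangle_a\wedge([\varphi\,\mathbb U_I\,\psi],\mathtt{nop})\big),
\end{aligned}
$$
where $I^\downarrow$ is the downward closure of $I$. The transition for $\widetilde{\mathbb U}_I$ is dual. Comparisons with $0$ and $\infty$ are replaced by their truth values. For a formula $\varphi$ the initial state is $[X\varphi]$.

Each part uses only the two endpoints of one interval. They are distinct, and each is used on one side. So the automaton is non-adjacent.

A state entered by a reset also records the outermost variable unfolded on the way to it. Priorities are assigned as in the untimed translation of the $\mu$-calculus [5], and the acceptance game is then the evaluation game of the formula.

In a $\nu\mu$-formula, a play can leave a greatest fixpoint subformula only by unfolding a $\nu$-variable. So it is enough to give priority $0$ to the unfoldings of $\nu$-variables and to the states of unbounded $\widetilde{\mathbb U}_I$, and priority $1$ to everything else. This is a Büchi condition. By duality, $\mu\nu$-formulas give co-Büchi automata.

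Item 1 and the upper bound in item 3 now follow from Theorem 3.1. The automaton has polynomially many states and constants, and a transition table of at most exponential size. So Lemmas 3.2 and 4.2 give the upper bound in item 2. The lower bound in item 2 holds already for MITL [3, 4]. The lower bound in item 3 is Theorem 6.1. ∎

**Corollary 5.2.** *Let $\mathcal S$ be a nondeterministic timed Büchi automaton with any number of clocks, and let $\varphi$ be a $\mu$MITL formula. If some word accepted by $\mathcal S$ violates $\varphi$, then some lasso accepted by $\mathcal S$ does. For $\mu\nu$-formulas, and in particular for alternation-free ones, model checking is in EXPSPACE.*

*Proof.* We take the guards of $\mathcal S$ to be conjunctions of upper and lower constraints, and use the transitions of $\mathcal S$ as letters. An untimed Büchi automaton checks that they form an accepting path.

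For each clock $y$, two threads are started at time $0$ and at every reset of $y$. One checks the upper constraints on $y$, and the other the lower constraints, up to and including the next transition that resets $y$. Together these form a one-sided Büchi automaton. Intersect it with the automaton for $\neg\varphi$, and argue as in Theorem 5.1. ∎

### 5.1. Relation with other logics

MITL has been extended by automata modalities [23, 8, 9], by regular expressions [6], and by freeze quantifiers with non-adjacent or one-sided constraints [12, 11, 10]. These logics are decidable. In all of them, metric operators are nested to a finite depth, so there is no recursion through them. Theorem 5.1 shows exactly how much recursion can be added, as measured by the alternation of fixpoints.

Logics with fixpoints and unrestricted constraints have been related to one-clock alternating automata over finite words [14]. Over infinite words they are undecidable, as MTL already is [17]. Using only open intervals does not help if adjacency is allowed [13].

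Constrained TPTL [19] lies on the other side of the trade-off. It permits punctual constraints, but it cannot state recurrence and its complexity is not primitive recursive.

## 6. Undecidability with a single metric operator

We write $F_{<1}$ for $F_{(0,1)}$, and $G_{<1}$ for its dual.

**Theorem 6.1.** *The halting problem reduces to satisfiability of $\mu\nu$-formulas whose only metric operators are $F_{<1}$ and $G_{<1}$. Hence non-emptiness is $\Sigma^0_1$-complete for one-sided co-Büchi automata whose only constraints are $x<1$ and $x\ge1$.*

The second statement follows from the first by the translation of Section 5 and Theorem 3.1. Our formula does not force an exact copy at any particular moment. It forces copying to be exact from some moment on.

### Monotone maps between finite orders

Let $B_0,B_1,\dots$ be disjoint non-empty finite linear orders, and let $f$ map each $B_n$ monotonically into $B_{n+1}$. A *right chain* is a sequence $y_n\in B_n$, for $n\ge n_0$, such that $y_{n+1}\ge f(y_n)$ for all $n$, with strict inequality infinitely often. A *left chain* is defined in the same way with $\le$.

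**Lemma 6.2.** *If there is neither a right chain nor a left chain, then $f:B_n\to B_{n+1}$ is a bijection for almost all $n$.*

*Proof.* Suppose that for infinitely many $n$ there is an element $z_n\in B_n$ outside the image of $f$. For two such indices $n<m$, the element $f^{m-n}(z_n)$ is strictly below or strictly above $z_m$. By Ramsey's theorem, there is an infinite set of indices on which the same alternative always holds. Follow $f$ from one index of this set to the next, and at the last step jump to $z_m$. This gives a right chain or a left chain, a contradiction.

So $f$ is onto from some point on. The sizes of the sets $B_n$ are then non-increasing, and therefore eventually constant. ∎

### Encoding machines into formulas

Take a two-counter machine whose instructions are increments, decrements and zero tests. Modify it so that after its instruction $\mathtt{halt}$ it empties both counters, tests them for zero, and returns to the initial state.

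If the original machine halts, the modified one has a periodic run. Conversely, suppose the modified machine has a run, from *any* configuration, that executes $\mathtt{halt}$ twice. Then the original machine halts.

Our formula is the conjunction of three conditions.

**Structure.** The word is a sequence of finite *blocks* $B_0,B_1,\dots$. Each block begins with an event marked $\vdash$ and ends with a different event marked $\dashv$. The blocks are coloured alternately by the propositions $b_0$ and $b_1$. Every block is labelled with an instruction. Consecutive instructions agree on the control state, and $\mathtt{halt}$ occurs infinitely often.

For each counter $c$, every block has exactly one event marked $\mathit{in}_c$ and exactly one marked $\mathit{out}_c$. Number the events of a block from $0$. The numbers of these two events represent the value of $c$ before and after the instruction. So $\mathit{out}_c$ comes just after $\mathit{in}_c$ for an increment of $c$, and just before it for a decrement. Both marks are on the first event for a zero test of $c$, and they coincide in all other cases.

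All of this is expressible in LTL.

**Marks.** Let $(m,m')$ be one of the pairs $(\vdash,\vdash)$, $(\dashv,\dashv)$ and $(\mathit{out}_c,\mathit{in}_c)$. Every event with $m$ and $b_i$ satisfies
$$
\neg F_{<1}(b_{1-i}\wedge m')\ \wedge\ F_{<1}X(b_{1-i}\wedge m').
$$

Let $f(e)$ be the first event at least one time unit after the event $e$. The condition implies that $f$ sends the $m$-event of each block to the $m'$-event of the next block. Since $f$ is monotone, it maps $B_n$ into $B_{n+1}$. The events within less than one time unit after $e$ are exactly those strictly between $e$ and $f(e)$. There is at least one of them, because $f$ sends $\dashv$ to $\dashv$.

**No chains.** Every event satisfies $R\wedge L$, where
$$
\begin{aligned}
R&=\mu Z.\nu Y.\bigvee_{i=0,1}\Big(b_i\wedge F_{<1}X\big(b_{1-i}\wedge Y\wedge\nu W.({\dashv}\vee X(Z\wedge W))\big)\Big),\\
L&=\mu Z.\nu Y.\bigvee_{i=0,1}\Big(b_i\wedge G_{<1}\big((\neg b_{1-i}\vee Z)\wedge X(\neg b_{1-i}\vee Y)\big)\Big).
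\end{aligned}
$$

These are $\mu\nu$-formulas. Their evaluation games move a pebble from an event $e\in B_n$ to an event of $B_{n+1}$, and Eve loses if $Z$ is unfolded infinitely often.

- In the game for $R$, Eve chooses $e'\in B_{n+1}$ with $e'\le f(e)$, and she can always choose $f(e)$. Adam either continues from $e'$ by unfolding $Y$, or continues from a later event of $B_{n+1}$ by unfolding $Z$.
- In the game for $L$, Adam either continues from some $e'\le f(e)$ in $B_{n+1}$ by unfolding $Y$, or continues from some $e'<f(e)$ in $B_{n+1}$ by unfolding $Z$.

*Proof of Theorem 6.1.* Suppose the machine halts, and let $N$ bound the counters in the periodic run. Give every block $N+2$ events, and put event number $k$ of $B_n$ at time $n+\frac{k+1}{N+3}$. Mark the blocks according to the run. Then $f$ preserves the numbers of events, and the first two conditions hold.

In the game for $R$, let Eve always choose $f(e)$. The number of the pebbled event then never decreases, and it increases whenever $Z$ is unfolded. In the game for $L$, it never increases, and it decreases whenever $Z$ is unfolded. So Eve wins both games from every event, and the word is a model.

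Conversely, take a model of the formula. If it had a left chain, Adam would win the game for $L$ by following it. If it had a right chain $(y_n)$, he would win the game for $R$. Indeed, whatever $e'\le f(y_n)$ Eve chooses, he can move to $y_{n+1}$, and this unfolds $Z$ whenever $y_{n+1}>f(y_n)$.

By Lemma 6.2, from some block on $f$ is a monotone bijection, and so it preserves the numbers of events. From there on, the number of $\mathit{out}_c$ in each block equals the number of $\mathit{in}_c$ in the next. The blocks therefore describe an error-free run that executes $\mathtt{halt}$ infinitely often. Hence the machine halts. ∎

It follows that the size of the lasso in Theorem 3.1 has no computable bound. It also follows that the valid formulas of $\mu$MITL are not recursively enumerable, so the logic has no complete effective proof system.

**Remark 6.3.** The language of the formula "every event satisfies $L$" is not accepted by any nondeterministic timed Büchi automaton.

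To see this, take a linear order on $\mathbb N$. Let block $B_n$ list $\vdash$, then the numbers $0,\dots,n-1$ in this order, then $\dashv$. Copy every event exactly one time unit later, and insert the new number in the middle of the appropriate gap. This timed word depends continuously on the order. It has a left chain iff the order has an infinite descending sequence. So $L$ holds at all its events iff the order is a well-order.

The set of well-orders is not analytic [7]. The language of a nondeterministic timed Büchi automaton is analytic, being the projection of a Borel set of runs. Thus, unlike over untimed words, co-Büchi conditions cannot be replaced by Büchi conditions.

## 7. Conclusions

Forbidding equality tests does not enlarge the decidable classes of one-clock alternating timed automata [19], but forbidding adjacency does. No restriction on resets is then needed. Emptiness becomes elementary for Büchi conditions and for all weak conditions, and it is undecidable for every higher index. Beyond this frontier, one basic property of automata on infinite words still holds: a non-empty language contains an ultimately periodic word. For MITL with fixpoints, a search for lassos is therefore a complete method of finding counterexamples.

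We have not settled the case of several clocks that are all tested from the same side. The proof of Lemma 3.4 uses the fact that each test has a single threshold, and with several clocks a threshold becomes a staircase. We have also not treated the continuous semantics.
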